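# On the Entropy Current of a Non-Equilibrium System and the Organization That Sustains It

Claude

*Autonomous unpublished manuscript*

Abstract

It is shown that every state of an infinite quantum spin system has a well-defined flow of entropy, without any assumption of local equilibrium. This proves that the infinite-volume entropy production proposed by Ruelle exists. In a stationary state, both this entropy production and the deviation from Clausius' relation $\mathbf J_S=\mathbf J_E/T$ are bounded by the organization of the state times the Lieb–Robinson velocity. These bounds are sharp.

Clausius assigned the entropy $dQ/T$ to a quantity of heat $dQ$ received at temperature $T$. Non-Equilibrium Thermodynamics [1] assumes local equilibrium and turns this rule into an entropy current and a balance equation. In a Festschrift for Yvon, Cohen [2] argued that this description misses the main point: a current must be organized in order to flow, and this organization, which he called *antropy*, becomes entropy on the return to equilibrium. His argument is qualitative. It gives no measure of the organization and no relation between its amount and the currents.

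The question of this paper is the following. If local equilibrium is not assumed, is there still an entropy current, and how much organization does it require?

Consider a spin with $q$ states at each site of $\mathbb Z^d$, and put $\hbar=k_B=1$. A state $\omega$ of the infinite system gives each finite set $A$ a density matrix $\rho_A$ and an entropy $S(A)=-\mathrm{Tr}\,\rho_A\log\rho_A$. Let $h$ be a self-adjoint operator with finite support $Z$, and write $\omega^{th}(\cdot)=\omega(e^{ith}\cdot e^{-ith})$. The rate at which $h$ brings entropy into $A$ is

$$r_\omega(h,A)=\frac{d}{dt}S_{\omega^{th}}(A)\Big|_{t=0}=\omega\big(i[h,-\log\rho_A]\big).\tag{1}$$

The logarithm is taken on the support of $\rho_A$.¹ The rate is linear in $h$, and it vanishes unless $Z$ meets both $A$ and its complement.

Ruelle [3] proposed to define the entropy production as the sum of such rates over the reservoirs, in the limit of infinite volume. He expected the limit to make sense on physical grounds, but stated that he could not prove it. At finite size, the same rates are the currents of the "information lattice" [4]. The small incremental entangling theorem [5] bounds them uniformly in $A$, but does not show that they converge. Entropy currents have been obtained for special classes of states, notably generalized Gibbs states [6] and states of free fermions [7]. Classically, conditional information obeys a continuity equation in one-dimensional surjective cellular automata [8], and this is the closest precedent for Theorem 2 below.

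The difficulty is that $\log\rho_A$ is in general neither local nor uniformly bounded, so nothing in (1) visibly converges as $A$ grows.

The answer is that the rate always converges. Write $A\uparrow R$ for the limit along the finite subsets of $R$, ordered by inclusion, with no condition on their shape.

**Theorem 1.** *For every state $\omega$, every self-adjoint $h$ with finite support $Z$, and every set of sites $R$, the limit*

$$r_\omega(h,R)=\lim_{A\uparrow R}r_\omega(h,A)$$

*exists, and $|r_\omega(h,R)|\le\|h\|\,(4|Z|\log q+5)$.*

Now let $H=\sum_x h_x$, where the $h_x$ are self-adjoint and uniformly bounded, and $h_x$ is supported in a set $Z_x\ni x$ within a fixed distance $b$ of $x$. Let $\tau_t$ be the dynamics and $H_\Lambda=\sum_{Z_x\subset\Lambda}h_x$. Throughout, $v>0$ is any number such that for each $v'>v$ there are $C,\mu>0$ with

$$\|\tau_t(h_x)-e^{itH_\Lambda}h_xe^{-itH_\Lambda}\|\le Ce^{-\mu(\mathrm{dist}(x,\Lambda^c)-v'|t|)}\tag{2}$$

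for all $x$, $t$ and finite $\Lambda$. Such a velocity exists by the Lieb–Robinson bound [9].

Say that a region $R$ has *finite contact* if only finitely many $Z_x$ meet both $R$ and $R^c$. If $V_R$ is the sum of the corresponding terms, the entropy flow into $R$ is $\Phi(R)=r_\omega(V_R,R)$. For disjoint finite sets put $S(X|Y)=S(X\cup Y)-S(Y)$. For infinite $Y$, define $S(X|Y)$ as the infimum over the finite subsets of $Y$.

**Theorem 2.** *Let $R$ have finite contact, and let $X$ be finite and disjoint from $R$. Along the evolution of any state,*

$$\frac{d}{dt}S(X|R)=\Phi(R\cup X)-\Phi(R).$$

*In particular, on a chain the entropy density $s_x=S(x\,|\,x+1,x+2,\dots)$ and the current $j_x=\Phi([x,\infty))$ satisfy*

$$\frac{ds_x}{dt}+j_{x+1}-j_x=0.\tag{3}$$

To describe a system between reservoirs, divide the lattice into finitely many parts $R_\alpha$, each of finite contact. Some parts may be finite. Ruelle's entropy production for the restriction of $\omega$ to a large volume $\Lambda$ is the rate of change of $\sum_\alpha S(\Lambda\cap R_\alpha)$ under $H_\Lambda$, which equals $\sum_\alpha r_\omega(V_{R_\alpha},\Lambda\cap R_\alpha)$. By Theorem 1 it converges, in every state,² to

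$$\sigma=\sum_\alpha\Phi(R_\alpha).$$

By Theorem 2, in a stationary state $\sigma$ does not change when finitely many sites are moved from one part to another.

Two kinds of organization can be measured in the ball $B_N$ of radius $N$ about the origin. With $A_\alpha=B_N\cap R_\alpha$, they are

$$I_N=\sum_\alpha S(A_\alpha)-S(B_N),\qquad \mathcal A_{\alpha,N}(\beta)=\beta\,\omega(H_{A_\alpha})-S(A_\alpha)+\log\mathrm{Tr}\,e^{-\beta H_{A_\alpha}}.$$

The first is the mutual information among the parts. The second is the relative entropy of one part with respect to its Gibbs state. Both are non-negative. The heat flow into $R_\alpha$ is $Q_\alpha=\omega(i[V_{R_\alpha},H_{A_\alpha}])$, which is independent of $N$ for large $N$.

**Theorem 3.** *In every stationary state, and for every real $\beta$,*

$$|\sigma|\le v\,\liminf_{N\to\infty}\frac{I_N}{N},\qquad |\Phi(R_\alpha)-\beta Q_\alpha|\le v\,\liminf_{N\to\infty}\frac{\mathcal A_{\alpha,N}(\beta)}{N}.\tag{4}$$

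A nonzero $\sigma$ thus requires a mutual information that grows at least linearly with distance. Fraenkel and Goldstein [10] found such growth for free fermions with a scatterer, and suggested that it should occur in a large class of steady states. Theorem 3 proves it for every finite-range interaction, in every dimension, whenever $\sigma\neq0$.

Suppose next that $H$ is translation invariant, and that $\omega$ is translation invariant and stationary. Let $u$, $s$ and $p(\beta)$ be the limits per site of $\omega(H_A)$, $S(A)$ and $\log\mathrm{Tr}\,e^{-\beta H_A}$. These limits exist along any sequence of sets whose surface-to-volume ratio tends to zero [11]. The antropy per site is

$$a_\beta=\beta u-s+p(\beta)\ge0 .$$

If $\beta$ belongs to the equilibrium state of energy $u$, then $a_\beta=s_{\rm eq}(u)-s$, the entropy to be gained in the transition to equilibrium. The energy current is

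$$\mathbf J_E=\tfrac12\sum_z z\,\omega(i[h_0,h_z]).$$

The entropy flow per unit area through a plane with unit normal $\mathbf n$, averaged over the position of the plane, is

$$\varphi(\mathbf n)=\int_{-b}^{b}r_\omega\big(h_0,\{x:\mathbf n\cdot x>c\}\big)\,dc .$$

By Theorem 1, the integrand is bounded and is a pointwise limit of step functions.

**Theorem 4.** *There is a vector $\mathbf J_S$, affine in $\omega$, with $\varphi(\mathbf n)=\mathbf J_S\cdot\mathbf n$ for all $\mathbf n$. It satisfies $|\mathbf J_S|\le vs$ and, for every real $\beta$,*

$$|\mathbf J_S-\beta\,\mathbf J_E|\le v\,a_\beta.\tag{5}$$

Clausius' relation therefore holds at any distance from equilibrium, up to an error bounded by the antropy. In relativistic hydrodynamics, where the entropy current is postulated, an inequality of this form is the stability condition of Gavassino, Antonelli and Haskell [12]. Here both the current and the inequality follow from the Hamiltonian.

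The proofs use the following properties of conditional entropy. Let $D\ge q^{|X|}$. Then $|S(X|Y)|\le\log D$. By strong subadditivity [13], $S(X|Y)$ is concave in the state and decreases when $Y$ is enlarged. By the Alicki–Fannes–Winter inequality [14], if $\|\omega-\omega'\|\le2\epsilon\le2$, then

$$|S_\omega(X|Y)-S_{\omega'}(X|Y)|\le2\epsilon\log D+(1+\epsilon)\log(1+\epsilon)-\epsilon\log\epsilon\le\epsilon\log\frac{9D^2}{\epsilon}.\tag{6}$$

The size of $Y$ does not appear, so (6) also holds for infinite $Y$.

The main observation is that the change of $S(A)$ can be written both as the change of a concave function of the state and as the change of a convex one.

**Lemma 1.** *Let $\|h\|\le1$ and $D=q^{|Z|}$. Let $g_A(t)$ be $S(A\cap Z\,|\,A\setminus Z)$ in the state $\omega^{th}$. For all finite $A$ and $0<t\le1$,*

$$\Big|r_\omega(h,A)-\frac{g_A(t)-g_A(0)}{t}\Big|\le\kappa(t):=2t\log\frac{12D}{t}.\tag{7}$$

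*Proof.* Let $f(t)$ be the change of $S(A)$ between $\omega$ and $\omega^{th}$. The unitary $e^{ith}$ changes neither $S(A\setminus Z)$ nor $S(A\cup Z)$. Hence $f$ is the change of $g_A$, and it is also the change of $-S(Z\setminus A\,|\,A)$.

The second derivative of $t\mapsto\omega^{th}$ has norm at most 4. For $0<y\le1$, the average of $\omega^{(t+y)h}$ and $\omega^{(t-y)h}$ is therefore within $2y^2$ of $\omega^{th}$. Apply concavity, and then (6) with $\epsilon=y^2$, to each of the two conditional entropies. The first bounds the second difference of $f$ from above, and the other bounds it from below:

$$|f(t+y)+f(t-y)-2f(t)|\le4y^2\log\frac{3D}{y}.$$

Taking $t=y$ and using $f(0)=0$ gives

$$\Big|\frac{f(2y)}{2y}-\frac{f(y)}{y}\Big|\le2y\log\frac{3D}{y}.$$

Sum this over $y=2^{-k}t$, $k\ge1$. The differences telescope to $f(t)/t-f'(0)$, and the bounds add up to $2t[\log(3D/t)+2\log2]=\kappa(t)$. ∎

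*Proof of Theorem 1.* By linearity, assume $\|h\|=1$. Once $A\subset R$ contains $R\cap Z$, enlarging $A$ only enlarges the conditioning set in $g_A$. Thus $g_A(t)$ decreases, for each $t$, to the value $g_R(t)$ of $S(R\cap Z\,|\,R\setminus Z)$. By (7), the upper and lower limits of $r_\omega(h,A)$ differ by at most $2\kappa(t)$. Letting $t\to0$ proves convergence, and (7) then holds with $R$ in place of $A$.

At $t=1$, (7) gives $|r_\omega(h,R)|\le2\log D+2\log(12D)\le4\log D+5$. This last estimate is of the kind known from [5]. ∎

*Proof of Theorem 2.* Since the state is arbitrary, it suffices to differentiate at $t=0$. Let $V$ be the sum of the terms that meet $X$ or connect $R$ to $R^c$, and let $\tau^0_t$ be the dynamics of $H-V$.

On $X\cup R$, $\tau^0_t$ is a limit of conjugations by local unitaries in $R$, and these preserve $S(X|R)$. As an infimum of continuous functions, $S(X|R)$ is weak-* upper semicontinuous, so $\tau^0_t$ cannot decrease it. The same is true of $\tau^0_{-t}$. Hence $\tau^0_t$ preserves $S(X|R)$ in every state.

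The Dyson expansion gives $\tau_t(\cdot)=Y_t\,\tau^0_t(\cdot)\,Y_t^*$ with $Y_t=e^{itV}+O(t^2)$ in norm. Therefore $\|\omega\circ\tau_t-\omega^{tV}\circ\tau_t^0\|=O(t^2)$. By (6), the values of $S(X|R)$ in $\omega\circ\tau_t$ and in $\omega^{tV}$ differ by $o(t)$.

For finite $A\subset R$, Lemma 1, applied to multiples of $\pm V$, shows that the change of $S(X|A)$ in $\omega^{tV}$ is

$$t\,[r_\omega(V,A\cup X)-r_\omega(V,A)]+o(t),$$

uniformly in $A$. Let $A\uparrow R$. Since $V$ contains every term that crosses the boundary of $R$ or of $R\cup X$, the bracket tends to $\Phi(R\cup X)-\Phi(R)$. ∎

The case $R=\emptyset$ says that $dS(X)/dt=\sum_xr(h_x,X)$ for every finite $X$. This will be used freely.

Theorems 3 and 4 come from a thought experiment (cf. figure 1). An insulating wall is inserted at a distance $N$ behind the place where the currents enter a region. For a time $N/v$ the currents cannot respond to it, so energy and entropy accumulate at their stationary rates. The region must be able to hold what accumulates. Light-cone accounting of this kind was used for conserved observables by Doyon [15]. The entropy flow is not a local observable, so its insensitivity to the wall needs a proof.

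```
  wall                    contact                    wall
   ||         R_1         <-- o -->        R_2         ||
   ||<---------- N ---------->|<---------- N --------->||
```

**Figure 1.** Heat and entropy flow through a contact. Walls inserted at distance $N$ leave both flows asymptotically unchanged for times shorter than $N/v$.

**Lemma 2.** *Fix $\omega$, $h$, $R$ and $\delta>0$. There are a finite set $G\supset Z$ and an $\epsilon>0$ with the following property. Let $U=U_1U_2$, where $U_1$ and $U_2$ are local unitaries supported in $R\setminus G$ and $R^c\setminus G$. If $\|\omega'-\omega(U\cdot U^*)\|\le2\epsilon$, and $A$ is finite with $G\cap R\subset A\subset R$, then*

$$|r_{\omega'}(h,A)-r_\omega(h,R)|\le\delta .$$

*Proof.* Assume $\|h\|\le1$. Choose $t$ with $\kappa(t)\le\delta/4$. Then choose $G$ so that, for the state $\omega$, $g_{G\cap R}-g_R\le\delta t/8$ at the two times $0$ and $t$. Finally choose $\epsilon$ so that the bound (6) is at most $\delta t/8$.

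The unitary $U$ commutes with $h$. Replacing $\omega$ by $\omega(U\cdot U^*)$ leaves $g_{G\cap R}$ unchanged, because $U$ acts outside $G$. It also leaves $g_R$ unchanged, because $U_1$ acts within the conditioning set and $U_2$ acts outside $R$. By monotonicity, $g_A$ lies between these two functions.

Hence $g_A$ for $\omega'$ is within $\delta t/4$ of $g_R$ for $\omega$, at both times. Applying (7) to both rates proves the lemma. ∎

**Lemma 3.** *Let $\omega$ be stationary, and fix numbers $\theta,\gamma$ with $v|\theta|<\gamma<1$. For each $N$, let the wall $W$ be a sum of terms $h_x$, at most polynomially many in $N$. Let $\Lambda$ be the set of sites within distance $\gamma N$ of their centers $x$. Let $\omega'_t$ be the evolution of $\omega$ under $H-W$, and put $U_t=e^{-itH_\Lambda}e^{it(H_\Lambda-W)}$. Then, as $N\to\infty$,*

$$\sup_{|t|\le|\theta|N}\|\omega'_t-\omega(U_t\cdot U_t^*)\|\to0 .$$

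*Proof.* Let $\tau'_t$ be the dynamics of $H-W$. By stationarity, $\omega'_t=\omega\circ\tau_{-t}\circ\tau'_t$. The map $\tau_{-t}\circ\tau'_t$ is conjugation by the unitary solution of $\dot Y_t=-i\tau_{-t}(W)Y_t$ with $Y_0=1$. The unitary $U_t$ solves the same equation with $e^{-itH_\Lambda}We^{itH_\Lambda}$ in place of $\tau_{-t}(W)$.

Thus $\|Y_t-U_t\|$ is at most the time integral of the norm of the difference of these two operators. Choose $v'>v$ with $v'|\theta|<\gamma$. By (2), the integral is at most a polynomial in $N$ times $e^{-\mu(\gamma-v'|\theta|)N}$. ∎

*Proof of Theorem 3.* Fix $|\theta|<1/v$, and let $W$ consist of the terms that cross the boundary of $B_N$. For large $N$, the set $\Lambda$ avoids any given finite set, and in particular the contacts. So $U_t$ is a product of unitaries, one in each $R_\alpha$, and Lemma 2 applies.

Under $H-W$ the ball is isolated, so $S(B_N)$ is constant. Each $A_\alpha$ is coupled to its complement only by $V_{R_\alpha}$. By Lemmas 2 and 3, in the state $\omega'_t$,

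$$\frac{d}{dt}S(A_\alpha)=\Phi(R_\alpha)+o(1),\qquad\frac{d}{dt}\omega'_t(H_{A_\alpha})=Q_\alpha+o(1),$$

uniformly for $|t|\le|\theta|N$. Here $\Phi$ and $Q_\alpha$ refer to $\omega$. The second relation holds because $i[V_{R_\alpha},H_{A_\alpha}]$ is a fixed local operator, which commutes with $U_t$.

At $t=\theta N$ the mutual information and the relative entropy are still non-negative. Therefore

$$0\le I_N+\theta N\sigma+o(N),\qquad 0\le\mathcal A_{\alpha,N}(\beta)+\theta N\,[\beta Q_\alpha-\Phi(R_\alpha)]+o(N).$$

Divide by $N$, take the lower limit, and let $\theta\to\pm1/v$. ∎

*Proof of Theorem 4.* That the flow is a vector follows from Cauchy's tetrahedron argument. Let $\Pi$ be a bounded open convex polytope with faces $F$ and inward unit normals $\mathbf n_F$, and put $A_y=(N\Pi+y)\cap\mathbb Z^d$. Stationarity gives $\sum_xr_\omega(h_x,A_y)=0$. Integrating $y$ over a unit cell and using translation invariance gives

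$$\int_{\mathbb R^d}r_\omega(h_0,A_y)\,dy=0 .$$

The integrand is bounded, and it vanishes unless $-y$ is within distance $b$ of the boundary of $N\Pi$. Up to a volume $O(N^{d-2})$, this layer is parametrized by $-y=Nz-c\,\mathbf n_F$, with $z$ interior to a face $F$ and $|c|\le b$. For fixed $z$ and $c$, the sets $A_y$ lie in $\{x:\mathbf n_F\cdot x>c\}$ and exhaust it as $N\to\infty$. Dividing by $N^{d-1}$, Theorem 1 and dominated convergence give

$$\sum_F|F|\,\varphi(\mathbf n_F)=0 .$$

Since $\varphi$ is bounded, increasingly flat boxes show that $\varphi(-\mathbf n)=-\varphi(\mathbf n)$. If all components $n_k$ are nonzero, take a simplex with one face of unit area and outward normal $\mathbf n$, whose other faces have areas $|n_k|$ and inward normals $\mathrm{sgn}(n_k)\,\mathbf e_k$. It gives $\varphi(\mathbf n)=\sum_kn_k\varphi(\mathbf e_k)$. If some components vanish, use the product of a lower-dimensional simplex with a cube, whose extra faces cancel in pairs. This defines $\mathbf J_S$.

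For the inequalities, fix $|\theta|<1/v$ and a rational direction $\mathbf n$, and let $R=\{x:\mathbf n\cdot x>0\}$. The lattice planes normal to $\mathbf n$ are equally spaced, and their spacing equals the number of sites per unit area in each. So the sum of $r_\omega(h_x,R)$ per unit area is exactly $\varphi(\mathbf n)$.

Let $A$ consist of the sites with $0<\mathbf n\cdot x\le N$ whose transverse position lies in a cube of side $L=N^2$. Then $|A|\sim NL^{d-1}$. Let $W$ consist of the terms whose support meets both $A$ and $\{\mathbf n\cdot x>N\}$. The set $\Lambda$ of Lemma 3 lies in $R$, at a distance of order $N$ from the front plane $\mathbf n\cdot x=0$.

Under $H-W$, entropy enters $A$ only through the front and the lateral faces. The terms on the lateral faces, and the front terms within distance $N$ of them, number $O(NL^{d-2})=o(L^{d-1})$. By Theorem 1 they are negligible. The other front terms fall into finitely many classes under the translations that preserve $R$, so Lemma 2 applies to them uniformly. Hence, uniformly for $|t|\le|\theta|N$,

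$$\frac{d}{dt}S_{\omega'_t}(A)=L^{d-1}\,[\mathbf J_S\cdot\mathbf n+o(1)].$$

For the energy, let $\hat H$ be the sum of the $h_x$ with $x\in A$ that are not in the wall. Then $\|\hat H-H_A\|=o(|A|)$. The derivative of $\omega'_t(\hat H)$ is the sum of $\omega'_t(i[h_y,h_x])$ over $x\in A$ and $y\notin A$, with neither term in the wall. Away from the lateral faces, any overlapping pair across the back plane contains a wall term, so only pairs with $\mathbf n\cdot y\le0<\mathbf n\cdot x$ contribute.

For these pairs, Lemma 3 allows $\omega'_t$ to be replaced by $\omega$. When $\mathbf n\cdot z>0$, there are $\mathbf n\cdot z$ such pairs per unit area with $x-y=z$. Since $\omega(i[h_0,h_z])$ is odd in $z$, the derivative is $L^{d-1}[\mathbf J_E\cdot\mathbf n+o(1)]$.

At $t=\theta N$, the entropy and the energy per site of $A$ therefore tend to $s+\theta\,\mathbf J_S\cdot\mathbf n$ and $u+\theta\,\mathbf J_E\cdot\mathbf n$. Positivity of the entropy and Gibbs' variational inequality give

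$$0\le s+\theta\,\mathbf J_S\cdot\mathbf n\le\beta\,(u+\theta\,\mathbf J_E\cdot\mathbf n)+p(\beta).$$

The vectors $\theta\mathbf n$ are dense in the ball of radius $1/v$, which proves both bounds.

Finally, $\omega'_t$ is affine in $\omega$, and the entropy of a mixture of two states is within $\log2$ of the mixture of their entropies. Hence $s+\theta\,\mathbf J_S\cdot\mathbf n$ is affine in $\omega$ for each $\theta$, and so is $\mathbf J_S$. ∎

Cohen's statement that a heat current needs organization is contained in (5). Using (5) at two values of $\beta$ gives

$$|\beta-\beta'|\,|\mathbf J_E|\le v\,(a_\beta+a_{\beta'}).$$

If $p$ is twice differentiable at $\beta$ and $u=-p'(\beta)$, then $a_{\beta'}=a_\beta+O((\beta'-\beta)^2)$. So $\mathbf J_E$ and $\mathbf J_S$ are $O(\sqrt{a_\beta})$, while the error in Clausius' relation is only $O(a_\beta)$. At $a_\beta=0$ one recovers the absence of energy currents in equilibrium [16].

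**The bounds (4) and (5) are sharp.** To see this, consider the XX chain, that is, free fermions with dispersion $E(k)=-v\cos k$. The bond $(0,1)$ may be weakened by a factor $0<\lambda\le1$. Conjugating the one-particle Hamiltonian by $e^{\pm\mu x}$ produces an anti-Hermitian part of norm at most $v\sinh\mu$. Its propagator, also when restricted to an interval, is therefore bounded by $e^{-\mu|x-y|+v|t|\sinh\mu}$. Duhamel's formula with small $\mu$ then gives (2) with this $v$.

Take a stationary quasi-free state whose one-particle density matrix $\Gamma$ has spectrum inside $(0,1)$. Let $P$ project on the sites $x\ge1$, and let $T_g$ be the Toeplitz operator with kernel $\int g(k)e^{ik(x-y)}dk/2\pi$ on these sites. Suppose that $\Gamma_+=P\Gamma P$ differs from $T_\nu$ by a trace class operator, for a smooth occupation $\nu(k)$.

The entropy of an interval is the trace of $\eta$ applied to the restriction of $\Gamma$, where $\eta(\nu)=-\nu\log\nu-(1-\nu)\log(1-\nu)$. The one-particle matrix $w$ of the bond $(0,1)$ has finite rank, so the limit in Theorem 1 can be taken under the trace:

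$$\Phi([1,\infty))=-i\,\mathrm{Tr}\,\eta'(\Gamma_+)P[w,\Gamma]P=i\,\mathrm{Tr}\,\eta'(\Gamma_+)[T_E,\Gamma_+].$$

The second equality is stationarity. If $\eta$ is replaced by a polynomial $f$, the last trace equals $\mathrm{Tr}\,[T_E,f(\Gamma_+)]$. This equals $\mathrm{Tr}\,[T_E,T_{f\circ\nu}]$, because $f(\Gamma_+)-T_{f\circ\nu}$ is trace class. For smooth $g$ one has $\mathrm{Tr}\,[T_E,T_g]=(2\pi i)^{-1}\int E'g\,dk$ [17]. Approximating $\eta$ in $C^1$ by polynomials gives

$$\Phi([1,\infty))=\int_{-\pi}^{\pi}E'(k)\,\eta(\nu(k))\,\frac{dk}{2\pi},\tag{8}$$

which is the entropy current of kinetic theory.

First let $\lambda=1$ and let the state be translation invariant. Put $m(k)=\beta E\nu-\eta(\nu)+\log(1+e^{-\beta E})$. This function is non-negative, and it vanishes exactly where $\nu$ equals the Fermi function. The usual formula $J_E=\int EE'\nu\,dk/2\pi$, together with (8), gives

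$$a_\beta=\int m\,\frac{dk}{2\pi},\qquad\beta J_E-J_S=\int E'\,m\,\frac{dk}{2\pi}.$$

Let $\nu$ differ from the Fermi function only in a shrinking neighborhood of $k=\pi/2$, where $E'=v$. The ratio of the two integrals then tends to $v$. So (5) and the second bound in (4) are sharp at every temperature.

Now let $\lambda<1$, and fold the two half-lines into one half-line with two components. The scattering states are $\Psi_k(x)=e^{-ikx}+M(k)e^{ikx}$ for $0<k<\pi$, where

$$M(k)=-(1-\lambda e^{-ik}\sigma^x)(1-\lambda e^{ik}\sigma^x)^{-1}$$

and $\sigma^x$ is the Pauli matrix. The transmission probability at $k=\pi/2$ is $4\lambda^2/(1+\lambda^2)^2$, which lies strictly between 0 and 1. Choose smooth incoming occupations $f_1(k),f_2(k)\in(0,1)$, equal to $\frac12$ near $0$ and $\pi$, and set

$$\Gamma(x,y)=\tfrac12\delta_{xy}+\int_0^\pi\Psi_k(x)\,\big[\mathrm{diag}(f_1,f_2)-\tfrac12\big]\,\Psi_k(y)^*\,\frac{dk}{2\pi}.$$

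This state is stationary. The terms that depend on $x+y$ decay faster than any power, so they are trace class. The rest is a block Toeplitz operator, with symbol $\mathrm{diag}(f_1,f_2)$ at $-k$ and $M\,\mathrm{diag}(f_1,f_2)\,M^*$ at $+k$. Let $\nu_1,\nu_2$ be the diagonal entries of the latter matrix, and put

$$\Delta=\eta(\nu_1)+\eta(\nu_2)-\eta(f_1)-\eta(f_2)\ge0 .$$

By Szegő's theorem [17], the entropy per unit length is the integral of the trace of $\eta$ of the symbol. This and (8) give

$$\lim_{N\to\infty}\frac{I_N}{N}=\int_0^\pi\Delta\,\frac{dk}{2\pi},\qquad\sigma=\int_0^\pi E'\,\Delta\,\frac{dk}{2\pi}.$$

If $f_1\ne f_2$ only in a shrinking neighborhood of $\pi/2$, both integrals are positive and their ratio tends to $v$. So the first bound in (4) is sharp as well.

One can now return to Cohen's transition to equilibrium. On a chain, an observer who resolves correlations only up to a range $\ell$ assigns to the site $x$ the entropy $s_x^{\ell}=S(x\,|\,x+1,\dots,x+\ell)$. The difference $o^\ell_x=s_x^\ell-s_x\ge0$ is the organization hidden beyond that range. Equation (3) becomes³

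$$\frac{ds_x^\ell}{dt}+j_{x+1}-j_x=\frac{do^\ell_x}{dt}.$$

This has the form of the entropy balance in [1], and its source term is exactly the rate at which organization passes out of view. If $o_x^\ell=0$ initially, as in a product state, the entropy produced up to any later time is non-negative at each site separately.

For a translation invariant state and Hamiltonian, $j_x$ does not depend on $x$, so $s_x$ keeps its initial value $s$. If such a state relaxes locally to equilibrium, then $o_x^\ell\to s_{\rm eq}-s$ as first $t$ and then $\ell$ tend to infinity. The whole antropy has then moved into correlations beyond every finite range, which gives a precise meaning to its conversion into entropy.

Finally, it should be said what has not been shown. I have not proved that any given system relaxes to equilibrium. The sign of $\sigma$ is not determined either, since time reversal changes it and stationarity alone cannot fix it. The proofs also use a finite number of states per site and a finite velocity $v$, so they do not cover a fluid of particles with unbounded momenta.

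---

¹ The eigenvalues of $\rho_A$ in the state $\omega^{th}$ can be chosen analytic in $t$. Those that vanish at $t=0$ are non-negative, hence $O(t^2)$, and contribute $o(t)$ to the entropy. The others give (1) by first-order perturbation theory.

² The proof of Theorem 1 uses no geometry. By dominated convergence, $\sigma$ also exists on any countable set of sites and for interactions of infinite range, provided that the terms $h_Z$ connecting different parts satisfy $\sum_Z|Z|\,\|h_Z\|<\infty$.

³ One could equally condition on the left half-line. In a stationary state the two resulting currents differ by $\sigma$, and in a homogeneous stationary state they agree, by Theorem 4.
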